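\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}

\begin{document}

\begin{center}
{\large\bf A short proof of the uniqueness criterion for the inverse Sturm-Liouville problem with entire functions in the boundary condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Bondarenko proved that a complex-valued Sturm-Liouville potential is determined by its mean value and by a subspectrum of a problem with entire functions in one boundary condition if and only if a certain sequence of vector-functions is complete. We give a short self-contained proof of both implications. The Cauchy data of the potential are obtained as the final value of a linear differential equation in $L_2(0,\pi)$ with bounded operator coefficients. Solving the same equation backwards gives uniqueness, stability and local solvability from one contraction estimate. No results of inverse spectral theory are used.

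\vspace{0.8cm}

\section{Introduction}

This paper concerns the boundary value problem $L(q)$ given by
\begin{gather}\label{eqv}
-y''(x)+q(x)y(x)=\la y(x),\quad x\in(0,\pi),\\ \label{bc}
y(0)=0,\quad f_1(\la)y'(\pi)+f_2(\la)y(\pi)=0,
\end{gather}
where $q\in L_2(0,\pi)$ is complex-valued and $f_1$, $f_2$ are any entire functions.

For constant $f_1$ and $f_2$, inverse spectral theory is classical (see \cite{Mar86,FY01}). Entire coefficients appear when a known part of an operator is absorbed into a boundary condition, as in the Hochstadt-Lieberman problem \cite{HL78} and other partial inverse problems (see the survey \cite{Bond23}). Bondarenko \cite{Bond} treated such problems together in the following form.

\begin{ip}\label{ip:main}
Recover $q$ from the functions $f_1$, $f_2$, a sequence $\{\la_n\}_{n=1}^{\iy}$ of eigenvalues of $L(q)$, and the number $\om:=\frac12\int_0^\pi q(x)\,dx$.
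\end{ip}

The main result of \cite{Bond} (Theorems 2.1 and 2.2 there) is that the solution is unique if and only if a sequence $\{v_n\}$ built from the data is complete. Our purpose is to simplify the proof of this criterion, with no additional assumptions.

The passage from the eigenvalues to the so-called Cauchy data of $q$ is linear and short, and we follow \cite{Bond} in this step. The difficulty lies in two nonlinear facts: the Cauchy data determine $q$, and every small perturbation of them again comes from a potential. In \cite{Bond}, the first fact is drawn from the uniqueness theorem for the Weyl function. For the second, the perturbation is transferred to the poles and residues of the Weyl function by Rouch\'e's theorem and asymptotic estimates. Then a local solvability theorem from the separate paper \cite{Bond20} is applied. That theorem rests on the method of spectral mappings and has to allow for the splitting of multiple eigenvalues. The later extension of the criterion to singular potentials \cite{CB24} also derives necessity from a local solvability theorem proved elsewhere.

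We obtain both facts from the linear equation $U'(x)=q(x)B_xU(x)$ in $L_2(0,\pi)$, where the $B_x$ are explicit bounded operators. One integration by parts shows that this equation carries $q$ to its Cauchy data. Since the equation is reversible, the potentials with given data are exactly the fixed points of the backward map, which is a contraction in a weighted norm. The proof uses only successive approximations and the inequalities of Gronwall and Young. Transformation operators, the Weyl function and eigenvalue asymptotics are not needed, and multiple eigenvalues require no separate argument.

The closest earlier work is that of Rundell and Sacks \cite{RS92}. They characterized the potential as a fixed point by solving the hyperbolic equation for the transformation kernel backwards from the Cauchy data. Our equation is that hyperbolic equation written along one family of characteristics, and our backward map is their map in these coordinates. Ramm \cite[Section 10]{Ramm} used a related nonlinear Volterra system. These works reconstruct a bounded potential from data known to come from one, whereas here we also need existence for perturbed data in $L_2$. Exponentially weighted norms go back to Bielecki \cite{Bie56}, and their use for solvability near an exact solution is familiar in hyperbolic inverse problems (see \cite{Kab11}). Formula \eqref{born} below is analogous to Simon's $A$-amplitude representation \cite{Sim99}, read as a Born approximation as in \cite{DMMN24}. Our contribution is the $L_2$ formulation and the direct proof of Lemma~\ref{lem:rep}, which turn these ideas into a self-contained proof of the criterion.

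Section 2 contains the notation and the statements, and Section 3 the whole proof of the criterion. Section 4 illustrates it with the Hochstadt-Lieberman problem. The Appendix gives a shorter proof of the remaining main theorem of \cite{Bond}, on sufficient conditions for completeness and for the basis property.

\section{Main results}

We write $L_2$ for the complex space $L_2(0,\pi)$ and $\|\cdot\|$ for its norm, and put $\HH:=L_2\oplus L_2$. As in \cite{Bond}, scalar products are conjugate-linear in the first argument, and
$$
\la=\rho^2,\quad s(x,\la):=\rho\sin\rho x,\quad c(x,\la):=\cos\rho x,\quad f^{<j>}:=\frac1{j!}\frac{d^jf}{d\la^j}.
$$
Let $S(x,\la)$ solve \eqref{eqv} with $S(0,\la)=0$, $S'(0,\la)=1$, and set $\eta_1(\la):=S(\pi,\la)$, $\eta_2(\la):=S'(\pi,\la)$. The eigenvalues of $L(q)$ are the zeros of the entire function
$$
\Delta(\la):=f_1(\la)\eta_2(\la)+f_2(\la)\eta_1(\la).
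$$
A sequence $\{\la_n\}_{n=1}^{\iy}$ is a \textit{subspectrum} of $L(q)$ if $\Delta$ vanishes to order at least $k$ at each point that occurs $k$ times in it.

The \textit{Cauchy data} of $q$ are the functions $K,N\in L_2$ such that
\begin{align}\label{K}
\la\eta_1(\la)&=s(\pi,\la)-\om c(\pi,\la)+\int_0^\pi K(t)c(t,\la)\,dt,\\ \label{N}
\la\eta_2(\la)&=\la c(\pi,\la)+\om s(\pi,\la)+\int_0^\pi N(t)s(t,\la)\,dt.
\end{align}
They are unique, because the cosine and sine transforms are injective. Their existence is classical and is also proved in Lemma~\ref{lem:rep}. Put $u=u(q):=[\overline N,\overline K]\in\HH$.

Given a subspectrum, adjoin the term $\la_0:=0$ and arrange equal terms consecutively. Let $m_n$ be the number of occurrences of $\la_n$ in $\{\la_k\}_{k=0}^{\iy}$, and let $I$ be the set of indices at which a value occurs for the first time. Define
\begin{gather*}
v(t,\la):=[f_1(\la)s(t,\la),\,f_2(\la)c(t,\la)],\qquad v_0:=[0,1],\\
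v_{n+\nu}:=v^{<\nu>}(\cdot,\la_n),\quad n\in I,\quad 0\le\nu<m_n,\quad n+\nu\ge1.
\end{gather*}
The criterion concerns the following condition.

\medskip
\textsc{(Complete)} The linear span of $\{v_n\}_{n=0}^{\iy}$ is dense in $\HH$.
\medskip

A tilde marks the objects belonging to a second potential $\tilde q\in L_2$, with the same $f_1$ and $f_2$. In the next two theorems, $q\in L_2$ and its subspectrum $\{\la_n\}_{n=1}^{\iy}$ are arbitrary.

\begin{thm}\label{thm:uniq}
Assume \textsc{(Complete)}. If $\tilde\om=\om$ and $\{\la_n\}_{n=1}^{\iy}$ is also a subspectrum of $L(\tilde q)$, then $\tilde q=q$.
\end{thm}

\begin{thm}\label{thm:nec}
If \textsc{(Complete)} fails, then every neighborhood of $q$ in $L_2$ contains a potential $\tilde q\ne q$ with $\tilde\om=\om$ for which $\{\la_n\}_{n=1}^{\iy}$ is a subspectrum of $L(\tilde q)$.
\end{thm}

Both theorems follow from two properties of the Cauchy data, which we prove directly.

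\begin{thm}\label{thm:cd}
(i) For each $M>0$ there is a constant $C$ such that
$$
\|q-\tilde q\|\le C\|u(q)-u(\tilde q)\|_{\HH}\quad\text{whenever}\quad\|q\|,\|\tilde q\|\le M.
$$
(ii) For each $q\in L_2$ there is $\eps>0$ such that every element of $\HH$ within distance $\eps$ of $u(q)$ equals $u(\tilde q)$ for some $\tilde q\in L_2$ with $\|\tilde q-q\|\le1$.
\end{thm}

This contains \cite[Theorem 5.1]{Bond}. The equality $\tilde\om=\om$ stated there holds exactly when $\int_0^\pi(\tilde K-K)\,dt=0$ (see \eqref{mean}), a condition left implicit in that statement. For uniform stability in the case of Robin conditions, obtained through spectral data, see \cite{Bond24}.

Finally, put $e_{n+\nu}:=c^{<\nu>}(\cdot,\la_n)\in L_2(0,2\pi)$ for $n\in I$, $0\le\nu<m_n$, and consider two more conditions from \cite{Bond}.

\medskip
\textsc{(Separation)} No $\la_n$, $n\ge0$, is a common zero of $f_1$ and $f_2$.

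\smallskip
\textsc{(Simple)} For some $n_0$ and all $n\ge n_0$, we have $m_n=1$ and $\la_n\ne0$.

\begin{thm}\label{thm:cond}
Assume \textsc{(Separation)}.

(i) \textsc{(Complete)} holds if and only if $\{e_n\}_{n=0}^{\iy}$ is complete in $L_2(0,2\pi)$.

(ii) If \textsc{(Simple)} holds and $\{e_n\}_{n=0}^{\iy}$ is a Riesz basis of $L_2(0,2\pi)$, then $\{v_n\}_{n=0}^{\iy}$ is an unconditional basis of $\HH$.
\end{thm}

Theorem 2.4 of \cite{Bond} consists of the ``if'' part of (i), and of (ii) with a further hypothesis on the asymptotics of $\la_n$. Theorem~\ref{thm:cond} is not used in the proof of the criterion.

\section{Proofs}

We first deduce the criterion from Theorem~\ref{thm:cd}, by the linear argument of \cite{Bond}.

\begin{proof}[Proof of Theorems~\ref{thm:uniq} and~\ref{thm:nec}]
Setting $\la=0$ in \eqref{K} gives
\begin{equation}\label{mean}
\om=\int_0^\pi K(t)\,dt=(u,v_0)_{\HH}.
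\end{equation}
Thus $\tilde\om=\om$ if and only if $\tilde u-u\perp v_0$. In this case, \eqref{K} and \eqref{N} yield
$$
\la\bigl(\tilde\Delta(\la)-\Delta(\la)\bigr)=(\tilde u-u,v(\cdot,\la))_{\HH}.
$$
This function vanishes at $0$. Hence the relations $\tilde u-u\perp v_n$, $n\ge1$, say exactly that it vanishes to order at least $m_n$ at each $\la_n$, $n\in I$. The function $\la\Delta(\la)$ has these zeros, and the factor $\la$ accounts for the adjoined term $\la_0$. Consequently,
\begin{equation}\label{equiv}
\left.\begin{array}{c}\tilde\om=\om\text{ and }\{\la_n\}_{n=1}^{\iy}\\ \text{is a subspectrum of }L(\tilde q)\end{array}\right\}
\quad\Longleftrightarrow\quad \tilde u-u\perp v_n\ \text{ for all }n\ge0.
\end{equation}

Under \textsc{(Complete)}, the right-hand side forces $\tilde u=u$, so $\tilde q=q$ by Theorem~\ref{thm:cd}(i). Otherwise, take $h\perp\{v_n\}_{n=0}^{\iy}$ with $0<\|h\|_{\HH}\le\eps$. By Theorem~\ref{thm:cd}(ii), $u+h=u(\tilde q)$ for some $\tilde q$ with $\|\tilde q-q\|\le1$. Then $\tilde q\ne q$, and $\tilde q$ has the required properties by \eqref{equiv}. By Theorem~\ref{thm:cd}(i), $\tilde q\to q$ as $h\to0$.
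\end{proof}

It remains to prove Theorem~\ref{thm:cd}. For $x\in[0,\pi]$ and $h\in L_2$, define
$$
(B_xh)(t):=\begin{cases}\displaystyle\int_{x-t}^{t}h(\tau)\,d\tau,&0<t<x,\\[2mm] 0,&x\le t<\pi,\end{cases}
$$
where the integral is oriented. The operators $B_x$ depend continuously on $x$, and
\begin{equation}\label{B}
|(B_xh)(t)|\le\sqrt\pi\,\|h\|,\qquad\|B_xh\|\le\pi\|h\|.
\end{equation}
For $p\in L_2$, consider the linear equation
\begin{equation}\label{ode}
U'(x)=p(x)B_xU(x),\quad x\in[0,\pi],
\end{equation}
understood in integrated form, for a continuous function $U\colon[0,\pi]\to L_2$. We write $U(x,t)$ for $U(x)(t)$. The norm of the coefficient is at most $\pi|p(x)|$, which is integrable. So successive approximations give a unique solution for any value prescribed at any point $x_0$, and
\begin{equation}\label{growth}
\|U(x)\|\le\exp(\pi^{3/2}\|p\|)\,\|U(x_0)\|.
\end{equation}
Define the forward and the backward maps by
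\begin{align*}
\Phi(p)&:=U(\pi),\quad\text{where $U$ solves \eqref{ode} with $U(0)=p$},\\
R_g(p)&:=U(0),\quad\text{where $U$ solves \eqref{ode} with $U(\pi)=g\in L_2$}.
\end{align*}
By uniqueness for \eqref{ode},
\begin{equation}\label{fix}
\Phi(p)=g\quad\Longleftrightarrow\quad R_g(p)=p.
\end{equation}
We need two lemmas. The first identifies $\Phi(q)$ with the Cauchy data, and the second shows that $R_g$ contracts.

\begin{lem}\label{lem:rep}
Let $q\in L_2$ and $g:=\Phi(q)$. Then \eqref{K} and \eqref{N} hold with
\begin{equation}\label{KN}
K(t)=\tfrac14\left(g\bigl(\tfrac{\pi+t}2\bigr)+g\bigl(\tfrac{\pi-t}2\bigr)\right),\qquad
N(t)=\tfrac14\left(g\bigl(\tfrac{\pi+t}2\bigr)-g\bigl(\tfrac{\pi-t}2\bigr)\right).
\end{equation}
\end{lem}

\begin{proof}
Fix $\la$ and put $\si(t):=\rho^{-1}\sin\rho t$ (with $\si(t)=t$ if $\la=0$). We claim that, for every solution $\varphi$ of $-\varphi''=\la\varphi$, every $h\in L_2$ and every $y\in[0,\pi]$,
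\begin{equation}\label{key}
\int_0^y\varphi(t)\si(t)(B_yh)(t)\,dt=\varphi(y)\int_0^y\si(y-t)\si(t)h(t)\,dt.
\end{equation}
Put $F:=\varphi\si$, $k(t):=\si(y-t)\si(t)$ and $H(t):=\int_0^th(\tau)\,d\tau$. The formula $\varphi(t)=\varphi(y)\si'(y-t)-\varphi'(y)\si(y-t)$ gives $F(t)-F(y-t)=-\varphi(y)k'(t)$. Hence the left-hand side of \eqref{key} equals
$$
\int_0^yF(t)\bigl(H(t)-H(y-t)\bigr)dt=\int_0^y\bigl(F(t)-F(y-t)\bigr)H(t)\,dt=-\varphi(y)\int_0^yk'(t)H(t)\,dt.
$$
Since $k(0)=k(y)=0$, integration by parts proves \eqref{key}.

Now let $U$ be the solution that defines $\Phi(q)$, that is,
\begin{equation}\label{intU}
U(x)=q+\int_0^xq(y)B_yU(y)\,dy,
\end{equation}
and introduce the continuous function
$$
z(x):=\si(x)+\int_0^x\si(x-t)\si(t)U(x,t)\,dt.
$$
Integrate \eqref{intU} against $\varphi\si$ over $(0,x)$. By Fubini's theorem and \eqref{key},
\begin{equation}\label{test}
\int_0^x\varphi(t)\si(t)U(x,t)\,dt=\int_0^x\varphi q\si\,dy+\int_0^x\varphi q\,(z-\si)\,dy=\int_0^x\varphi qz\,dy.
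\end{equation}
For $\varphi(t)=\si(x-t)$, this reads $z(x)=\si(x)+\int_0^x\si(x-y)q(y)z(y)\,dy$. This is the Volterra equation for $S$, so $z=S(\cdot,\la)$. Differentiating it at $x=\pi$ and using \eqref{test} with $\varphi(t)=\si'(\pi-t)$, we also find $z'(\pi)$. Thus
\begin{equation}\label{born}
\begin{aligned}
\eta_1(\la)&=\si(\pi)+\int_0^\pi\si(\pi-t)\si(t)g(t)\,dt,\\
\eta_2(\la)&=\si'(\pi)+\int_0^\pi\si'(\pi-t)\si(t)g(t)\,dt.
\end{aligned}
\end{equation}
On $(0,y)$, the function $B_yh$ is odd about $y/2$, so its integral is zero. Therefore \eqref{intU} gives $\int_0^\pi g\,dt=\int_0^\pi q\,dt=2\om$. Insert
$$
2\la\,\si(\pi-t)\si(t)=\cos\rho(2t-\pi)-\cos\rho\pi,\qquad
2\rho\,\si'(\pi-t)\si(t)=\sin\rho(2t-\pi)+\sin\rho\pi
$$
into \eqref{born} and take $2t-\pi$ as the new variable. The result is \eqref{K} and \eqref{N} with the functions \eqref{KN}.
\end{proof}

\begin{lem}\label{lem:contr}
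For each $r>0$ there are a constant $D\ge1$ and an equivalent norm $\|\cdot\|_*\ge\|\cdot\|$ on $L_2$ such that
\begin{equation}\label{contr}
\|R_g(p)-R_{\tilde g}(\tilde p)\|_*\le\tfrac12\|p-\tilde p\|_*+D\|g-\tilde g\|
\end{equation}
whenever $\|p\|,\|\tilde p\|,\|g\|,\|\tilde g\|\le r$.
\end{lem}

\begin{proof}
Put $E:=\exp(\pi^{3/2}r)$. Let $U$ and $\tilde U$ solve \eqref{ode} with the coefficients $p$ and $\tilde p$ and with the same final value $g$. Then
$$
U(x)-\tilde U(x)=-\int_x^\pi B_y\bigl(p(y)U(y)-\tilde p(y)\tilde U(y)\bigr)\,dy.
$$
Set $d(x):=\int_x^\pi\|p(y)U(y)-\tilde p(y)\tilde U(y)\|\,dy$. By \eqref{B}, and because $(B_yh)(t)=0$ for $y\le t$,
$$
\|U(x)-\tilde U(x)\|\le\pi d(x),\qquad|U(0,t)-\tilde U(0,t)|\le\sqrt\pi\,d(t)\quad\text{for a.e. }t.
$$
We have $pU-\tilde p\tilde U=(p-\tilde p)U+\tilde p(U-\tilde U)$, and $\|U(y)\|\le Er$ by \eqref{growth}. So the first inequality gives
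$$
d(x)\le Er\int_x^\pi|p-\tilde p|\,dy+\pi\int_x^\pi|\tilde p(y)|\,d(y)\,dy.
$$
The first term is nonincreasing in $x$, so $d(x)\le E^2r\int_x^\pi|p-\tilde p|\,dy$ by Gronwall's inequality. With $\kappa:=2\sqrt\pi E^2r$, the second inequality now yields
$$
e^{\kappa t}\,|R_g(p)(t)-R_g(\tilde p)(t)|\le\frac\kappa2\int_t^\pi e^{-\kappa(y-t)}\,e^{\kappa y}|p(y)-\tilde p(y)|\,dy.
$$
Define $\|h\|_*:=\|e^{\kappa t}h(t)\|$. The right-hand side is a convolution with a kernel of $L_1$-norm at most $\frac12$, so Young's inequality gives $\|R_g(p)-R_g(\tilde p)\|_*\le\frac12\|p-\tilde p\|_*$. Finally, $R_g(\tilde p)$ is linear in $g$, so \eqref{growth} gives $\|R_g(\tilde p)-R_{\tilde g}(\tilde p)\|_*\le D\|g-\tilde g\|$ with $D:=e^{\kappa\pi}E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
The formulas \eqref{KN} define a bijection $g\mapsto[\overline N,\overline K]$ of $L_2$ onto $\HH$ that multiplies all distances by $\frac12$. By Lemma~\ref{lem:rep}, it suffices to prove the theorem with $\Phi(q)$ in place of $u(q)$.

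(i) Let $g:=\Phi(q)$ and $\tilde g:=\Phi(\tilde q)$. By \eqref{growth}, Lemma~\ref{lem:contr} applies with $r:=M\exp(\pi^{3/2}M)$. Together with \eqref{fix}, it gives $\|q-\tilde q\|_*\le\frac12\|q-\tilde q\|_*+D\|g-\tilde g\|$. Hence $\|q-\tilde q\|\le2D\|g-\tilde g\|$.

(ii) Let $g:=\Phi(q)$ and $r:=1+\max\{\|q\|,\|g\|\}$, and suppose that $\|\tilde g-g\|\le1/(2D)$. Since $R_g(q)=q$, the estimate \eqref{contr} shows that $R_{\tilde g}$ maps the closed ball $\{p\colon\|p-q\|_*\le1\}$ into itself and is a contraction there. Its fixed point $\tilde q$ satisfies $\Phi(\tilde q)=\tilde g$ by \eqref{fix}.
\end{proof}

This completes the proof of the criterion.

\section{Hochstadt-Lieberman problem}

We illustrate both directions of the criterion on a known example (cf.\ \cite{HL78,Bond,Bond23}). Let $\{\la_n\}_{n=1}^{\iy}$ be the Dirichlet spectrum, with multiplicities, of equation \eqref{eqv} on $(0,2\pi)$. Suppose that the complex-valued potential $q\in L_2(0,2\pi)$ is known on $(\pi,2\pi)$. Let $\psi$ be the solution with $\psi(2\pi,\la)=0$, $\psi'(2\pi,\la)=-1$. The known functions $f_1(\la):=\psi(\pi,\la)$ and $f_2(\la):=-\psi'(\pi,\la)$ have no common zeros, and $\Delta(\la)=S(2\pi,\la)$ by the constancy of the Wronskian. We use the standard asymptotics (see \cite{Mar86,FY01})
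$$
\la\Delta(\la)=\rho\sin2\rho\pi+O\bigl(e^{2\pi|\im\rho|}\bigr),\qquad
\la_n=\frac{n^2}4+\frac1{2\pi}\int_0^{2\pi}q(x)\,dx+o(1).
$$
The second formula determines $\om$.

If $\xi\in L_2(0,2\pi)$ is orthogonal to all $e_n$, then $(\xi,c(\cdot,\la))/(\la\Delta(\la))$ is entire and tends to zero on the circles $|\rho|=\frac j2+\frac14$, $j\to\iy$. Hence $\xi=0$. By Theorems~\ref{thm:cond}(i) and~\ref{thm:uniq}, the spectrum determines $q$ on $(0,\pi)$.

Now delete one eigenvalue $\la_k$. By the Paley-Wiener theorem, $\la\Delta(\la)/(\la-\la_k)=(\xi,c(\cdot,\la))$ for a nonzero $\xi\in L_2(0,2\pi)$. This $\xi$ is orthogonal to the system $\{e_n\}$ of the remaining subspectrum. By Theorems~\ref{thm:cond}(i) and~\ref{thm:nec}, uniqueness is lost.

\section*{Appendix. Conditions in terms of cosine systems}
\setcounter{section}{5}
\setcounter{equation}{0}
\setcounter{thm}{0}

Here we prove Theorem~\ref{thm:cond}. We use two textbook facts. By the Paley-Wiener theorem, an even entire function of $\rho$ that is $O(e^{2\pi|\im\rho|})$ and square integrable on $\mathbb R$ is the cosine transform of a unique function in $L_2(0,2\pi)$. By the Fredholm alternative, a compact perturbation of an isomorphism has closed range, and it is injective if and only if it is surjective.

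For $h=[h_1,h_2]\in\HH$, define the entire functions
\begin{gather*}
a(\la):=\int_0^\pi\overline{h_1(t)}s(t,\la)\,dt,\qquad b(\la):=\int_0^\pi\overline{h_2(t)}c(t,\la)\,dt,\\
V:=f_1a+f_2b,\qquad W:=\eta_1a-\eta_2b.
\end{gather*}
The passage from $V$ to $W$ and the use of the Paley-Wiener theorem are taken from \cite{Bond}. We shorten the argument by treating $h\mapsto W$ as an operator. By \eqref{K} and \eqref{N},
\begin{equation}\label{asy}
|\rho\eta_1(\la)-\sin\rho\pi|+|\eta_2(\la)-\cos\rho\pi|\le\frac{Ce^{\pi|\im\rho|}}{1+|\rho|}.
\end{equation}
So the Paley-Wiener theorem applies to $W(\rho^2)$ and defines a linear operator $T\colon\HH\to L_2(0,2\pi)$ by
\begin{equation}\label{T}
W(\la)=(Th,c(\cdot,\la))_{L_2(0,2\pi)}.
\end{equation}

\begin{lem}\label{lem:T}
The operator $T$ is a compact perturbation of an isomorphism. It maps $v_0^\perp$ bijectively onto $e_0^\perp$.
\end{lem}

\begin{proof}
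Let $T_0$ be the operator $T$ for $q=0$, when $\rho\eta_1=\sin\rho\pi$ and $\eta_2=\cos\rho\pi$. The product formulas for sines and cosines give
$$
(T_0h)(\pi\mp t)=\tfrac12\bigl(\pm h_1(t)-h_2(t)\bigr),\quad t\in(0,\pi).
$$
Thus $T_0$ is an isomorphism, and it maps $v_0^\perp$ onto $e_0^\perp$, since $e_0=1$. By \eqref{asy}, the composition of $T-T_0$ with the cosine transform is an integral operator whose kernel is $O((1+\rho)^{-1})$ for $\rho>0$, uniformly in $t\in(0,\pi)$. By Plancherel's theorem, $T-T_0$ is a Hilbert-Schmidt operator.

Let $h\perp v_0$. Then $a(0)=b(0)=0$, so $W(0)=0$, that is, $Th\perp e_0$. Suppose that $Th=0$, so that $\eta_1\cdot(a/\la)=\eta_2\cdot(b/\la)$. The functions $\eta_1$ and $\eta_2$ have no common zeros, because $S(\cdot,\la)$ is a nontrivial solution of \eqref{eqv}. Hence $b/(\la\eta_1)$ is entire. By \eqref{asy}, it is $O(|\rho|^{-1})$ on the circles $|\rho|=j+\frac12$, $j\to\iy$. Therefore $b\equiv0$, then $a\equiv0$, and so $h=0$. The Fredholm alternative for $T\colon v_0^\perp\to e_0^\perp$ finishes the proof.
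\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
(i) Let $h\perp v_0$. The definitions give
$$
\eta_1V-f_1W=\Delta\,b,\qquad\eta_2V+f_2W=\Delta\,a.
$$
Since $a(0)=b(0)=0$, both right-hand sides vanish to order at least $m_n$ at each $\la_n$, $n\in I$, including $n=0$. Neither pair $(\eta_1,\eta_2)$, $(f_1,f_2)$ vanishes at $\la_n$. Hence $V$ vanishes there to order at least $m_n$ if and only if $W$ does. Now $V(\la)=(h,v(\cdot,\la))_{\HH}$ and $V(0)=0$. In view of \eqref{T}, it follows that $h$ is orthogonal to all $v_n$ if and only if $Th$ is orthogonal to all $e_n$. By Lemma~\ref{lem:T}, $T$ is a bijection between the orthogonal complements of the two systems, which proves (i).

(ii) Let $n\ge n_0$. By \eqref{T},
$$
T^*e_n=[\eta_1(\la_n)s(\cdot,\la_n),\,-\eta_2(\la_n)c(\cdot,\la_n)].
$$
As $\Delta(\la_n)=0$, the nonzero vectors $(\eta_1,-\eta_2)$ and $(f_1,f_2)$ are proportional at $\la_n$. So $T^*e_n$ is a nonzero multiple of $v_n$. Since $\{e_n\}$ is a Riesz basis, there is a bounded operator $Q$, differing from $T^*$ by an operator of finite rank, such that $Qe_n=v_n$ for $n<n_0$ and $Qe_n=T^*e_n$ for $n\ge n_0$. By Lemma~\ref{lem:T}, $Q$ is a compact perturbation of an isomorphism. Its range is closed and contains every $v_n$, so it equals $\HH$ by (i). Thus $Q$ is an isomorphism and $\{Qe_n\}$ is a Riesz basis. The $v_n$ are nonzero multiples of its elements, so they form an unconditional basis.
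\end{proof}

\begin{thebibliography}{99}

\bibitem{Mar86}
Marchenko, V.A. Sturm-Liouville Operators and Applications, Birkh\"auser, Basel (1986).

\bibitem{FY01}
Freiling, G.; Yurko, V. Inverse Sturm-Liouville Problems and Their Applications, Nova Science Publishers, Huntington, NY (2001).

\bibitem{HL78}
Hochstadt, H.; Lieberman, B. An inverse Sturm-Liouville problem with mixed given data, SIAM J. Appl. Math. 34 (1978), no.~4, 676--680.

\bibitem{Bond23}
Bondarenko, N.P. Partial inverse Sturm-Liouville problems, Mathematics 11 (2023), 2408.

\bibitem{Bond}
Bondarenko, N.P. Inverse Sturm-Liouville problem with analytical functions in the boundary condition (2020), arXiv:2002.12076.

\bibitem{Bond20}
Bondarenko, N.P. Local solvability and stability of the inverse problem for the non-self-adjoint Sturm-Liouville operator (2020), arXiv:2002.05045.

\bibitem{CB24}
Chitorkin, E.E.; Bondarenko, N.P. Inverse Sturm-Liouville problem with singular potential and spectral parameter in the boundary conditions (2024), arXiv:2409.02254.

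\bibitem{RS92}
Rundell, W.; Sacks, P.E. Reconstruction techniques for classical inverse Sturm-Liouville problems, Math. Comp. 58 (1992), 161--183.

\bibitem{Ramm}
Ramm, A.G. Property C for ODE and applications to inverse problems (1999), arXiv:math-ph/9911032.

\bibitem{Bie56}
Bielecki, A. Une remarque sur la m\'ethode de Banach-Cacciopoli-Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires, Bull. Acad. Polon. Sci. Cl. III 4 (1956), 261--264.

\bibitem{Kab11}
Kabanikhin, S.I. Inverse and Ill-posed Problems: Theory and Applications, De Gruyter, Berlin (2011).

\bibitem{Sim99}
Simon, B. A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999), 1029--1057.

\bibitem{DMMN24}
Daud\'e, T.; Maci\`a, F.; Mero\~no, C.; Nicoleau, F. Stable factorization of the Calder\'on problem via the Born approximation (2024), arXiv:2402.06321.

\bibitem{Bond24}
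Bondarenko, N.P. Uniform stability of the inverse problem for the non-self-adjoint Sturm-Liouville operator (2024), arXiv:2409.16175.

\end{thebibliography}

\end{document}
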